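\documentclass[11pt,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\atanh}{\operatorname{atanh}}

\begin{document}
\title{A provably convergent description of the non-stationary dynamics in Ising spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The diamond approximation reproduces simulations of the parallel Glauber dynamics on sparse graphs very well, but the evidence for its accuracy out of equilibrium is numerical. We treat it as the first level of a variational hierarchy whose level $k$ remembers $k$ time steps, at a cost per step that does not grow with time. We prove two error estimates, both uniform in time. For the ferromagnet on Erd\H{o}s--R\'enyi graphs, started with all spins up, the error on the local magnetizations in the thermodynamic limit tends to zero as $k\to\infty$. This holds at every positive temperature, including the critical point and the ordered phase. On trees of bounded degree with arbitrary weak couplings of size $\eps$ and arbitrary time-dependent fields, the error is at most $(C\eps)^{2k+6}$, with $C$ depending only on the degree. The exponent is optimal for every $k$. The worst-case error of the diamond approximation is thus of order $\eps^8$, and each further level gains two orders.
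\end{abstract}

\maketitle

\section{Introduction}

Models of neural activity, epidemics and opinion formation often consist of discrete variables that evolve stochastically on a sparse network. The transient is frequently the regime of interest, and it is hard to describe analytically. On trees, the dynamic cavity method \cite{NB,KM} and the local-field equations \cite{LRW} are exact. Their unknowns are distributions of whole trajectories, so their cost grows exponentially with time.

Practical methods shorten the memory. Pelizzola \cite{P} derived the star and diamond approximations for stationary states from Kikuchi's variational principle \cite{K}. Dom\'inguez V\'azquez, Del Ferraro and Ricci-Tersenghi \cite{DDR} showed by simulation that the diamond approximation also follows the transient, and proposed it as the benchmark for new methods. Pelizzola and Pretti \cite{PP} extended it to more general dynamics. Closures with longer memory were outlined in \cite{DA}. Markovian truncations of the local-field equations appear in \cite{Theses,R}, and finite-memory cavity closures for continuous variables in \cite{MP}. Matrix-product methods \cite{BDF,CB} compress the trajectories instead, and monitor the truncation numerically.

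To our knowledge, none of these schemes comes with an a priori error bound valid at all times for the kinetic Ising model. The closest rigorous works are an H-theorem for the memoryless closure of interacting diffusions on regular trees \cite{HR}, and error bounds for a different cluster method for reversible dynamics with a spectral gap \cite{KLWY}. The difficulty is that a closure discards information at every step. The errors could accumulate, especially where relaxation is slow or several phases compete.

Here we prove that they do not accumulate, in two complementary settings. The idea of truncating the memory belongs to the works above; our contribution is the control of the error. Theorem~\ref{thm:ferro} gives convergence, uniformly in time and at all temperatures, for the first model simulated in \cite{DDR}. Theorem~\ref{thm:weak} gives an exponential rate for arbitrary weak couplings. Proposition~\ref{prop:sharp} shows that its exponent is exact, so that each level beyond the first is of strictly higher order than the diamond approximation.

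Section~\ref{sec:var} defines the hierarchy. Section~\ref{sec:ising} specializes it to the kinetic Ising model and derives an H-theorem. The results are stated and proved in Section~\ref{sec:res} and discussed in Section~\ref{sec:disc}. Two lemmas are proved in the appendices.

\section{A variational formulation with finite memory}
\label{sec:var}

Let $G$ be a graph. We write $\partial i$ for the neighbours of $i$, $d_i$ for their number, and $\bar\imath=\{i\}\cup\partial i$ for the \emph{star} of $i$. The spins of a set $A$ in the time \emph{window} $[a,t]$ are denoted by $s_A^{[a,t]}$, and windows are cut at time zero. The initial spins are independent. At time $t$ all spins are updated independently, with probabilities $W_i(s_i^t|s_{\partial i}^{t-1})$ that may depend on $t$.

Fix $k\ge1$. The \emph{level-$k$ approximation} assigns to each star a law $Q_i$ for its trajectory. It starts from the true initial law and evolves by
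\begin{align}
Q_i\big(s_{\bar\imath}^t\,\big|\,s_{\bar\imath}^{[0,t-1]}\big)&=W_i(s_i^t|s_{\partial i}^{t-1})\prod_{j\in\partial i}\gamma^t_{j\to i}\big(s_j^t\,\big|\,s_{ij}^{[t-k,t-1]}\big),\label{eq:Q}\\
\gamma^t_{j\to i}(s_j^t|w)&=\big\langle W_j(s_j^t|s_{\partial j}^{t-1})\,\big|\,s_{ij}^{[t-k,t-1]}=w\big\rangle_{Q_j}.\label{eq:gamma}
\end{align}
Only the last $k$ time layers need to be stored. Given $w$, the pair $(s_i^t,s_j^t)$ has law $\gamma^t_{i\to j}\gamma^t_{j\to i}$ under both $Q_i$ and $Q_j$. By induction, $Q_i$ and $Q_j$ agree on $s_{ij}^{[t-k,t]}$ for every $t$. In particular, the values of $\gamma$ on windows of probability zero never matter. We write $m_i^t$ for the exact magnetization and $\tilde m_i^t$ for the mean of $s_i^t$ under $Q_i$.

A \emph{consistent family} for variables $X=(X_i)$ is a collection of laws, one for each star, that agree on the edges. Its cluster entropy is
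\begin{equation}
\cS(X)=\sum_iH(X_{\bar\imath})-\sum_{(ij)}H(X_i,X_j),
\end{equation}
where $H$ is the Shannon entropy. Functionals of this form are also standard in the ergodic theory of processes on trees \cite{Bowen}.

\begin{lemma}\label{lem:S}
For every consistent family for $(X,Y)$,
\begin{equation}
\cS(X,Y)\le\cS(X)+\sum_iH(Y_i|X_{\bar\imath}).
\end{equation}
Equality holds if in each star, given $X_{\bar\imath}$, the variables $Y_l$, $l\in\bar\imath$, are independent and the law of each $Y_j$, $j\in\partial i$, depends only on $X_{ij}=(X_i,X_j)$.
\end{lemma}

\begin{proof}
We have $H(Y_{\bar\imath}|X_{\bar\imath})\le H(Y_i|X_{\bar\imath})+\sum_{j\in\partial i}H(Y_j|Y_i,X_{ij})$. Sum over $i$ and use $H(Y_j|Y_i,X_{ij})+H(Y_i|Y_j,X_{ij})\le H(Y_i,Y_j|X_{ij})$ on each edge. Under the stated condition both inequalities are equalities.
\end{proof}

The cluster variational functional with maximal clusters $s_{\bar\imath}^{[t-k,t]}$ is
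\begin{equation}
\mathcal F_k=\sum_{t\ge1}\Big[-\sum_i\big\langle\ln W_i(s_i^t|s_{\partial i}^{t-1})\big\rangle-\cS\big(s^{[t-k,t]}\big)+\cS\big(s^{[t-k,t-1]}\big)\Big].
\end{equation}
Each bracket is non-negative, by Lemma~\ref{lem:S} and Gibbs' inequality, and it vanishes for \eqref{eq:Q}. The level-$k$ approximation is therefore a global minimizer of $\mathcal F_k$. For $k=1$ this is the M functional of \cite{PP}.

We say that a random field $X$ on a tree \emph{splits} if the two sides of every edge $(ij)$ are independent given $X_{ij}$. Suppose that $X$ splits and that new variables $Y_i$ are drawn independently, each with a law depending only on $X_{\bar\imath}$. Given $X_{ij}$, the two sides are still independent after the $Y$'s are included. Hence the equality condition of Lemma~\ref{lem:S} holds. Conditioning also on $Y_i$ and $Y_j$, one from each side, shows that $(X,Y)$ splits.

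Applied layer by layer, this gives the known fact \cite{LRW} that the exact dynamics on a tree obeys \eqref{eq:Q} and \eqref{eq:gamma} with $k=\infty$. On a tree, level $k$ is therefore exact for $t\le k$.

\section{The kinetic Ising model}
\label{sec:ising}

Let $s_i=\pm1$, $K_{ji}=\beta J_{ji}$ and $B_i^t=\beta h_i^t$. The parallel Glauber dynamics is
\begin{equation}
W_i(s_i^t|s_{\partial i}^{t-1})=\frac{\exp(s_i^t\varphi_i^{t-1})}{2\cosh\varphi_i^{t-1}},\qquad \varphi_i^{t-1}=B_i^t+\sum_{j\in\partial i}K_{ji}s_j^{t-1}.
\end{equation}
By induction on $t$, each $Q_i$ is the product of two independent \emph{halves}. One contains $i$ at even times and $\partial i$ at odd times, and the other contains the rest. The kernel $\gamma^t_{j\to i}$ depends only on the $k$ spins $s_i^{t-1},s_j^{t-2},s_i^{t-3},\dots$. For $k=1$ we obtain
\begin{equation}
Q_i(s_i^t,s_{\partial i}^{t-1},s_i^{t-2})=W_i(s_i^t|s_{\partial i}^{t-1})\,Q_i(s_i^{t-2})\prod_{j\in\partial i}Q_j(s_j^{t-1}|s_i^{t-2}),
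\end{equation}
which is the diamond approximation. For general $k$, one step at site $i$ uses two tables with at most $2^{(d_i+1)(k+2)/2}$ entries each.

For symmetric couplings and static fields, define the free energy of a window by $\Phi(a,t)=U(a,t)-\cS(s^{[a,t]})$, where
\begin{equation}
U(a,t)=-\sum_i\Big\langle B_is_i^a+\ln2\cosh\varphi_i^a+\sum_{\tau=a+1}^t\ln W_i(s_i^\tau|s_{\partial i}^{\tau-1})\Big\rangle .
\end{equation}
At level $k$ it is defined for $0\le t-a\le k$. The next statement is a discrete, finite-memory counterpart of the H-theorem of \cite{HR}.

\begin{proposition}\label{prop:H}
At level $k$, shrinking a window does not increase $\Phi$, and $\Phi(t-k,t)$ is non-increasing for $t\ge k$. Consequently
\begin{equation}\label{eq:H}
\Phi(t-1,t)\le\Phi(a,a+k)\qquad\text{for all }t>a .
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:S} with $Y=s^t$ gives $\Phi(a,t-1)\le\Phi(a,t)$, with equality when $a=t-k$. Since the couplings are symmetric, $\sum_i\langle B_is_i^a+s_i^{a+1}\varphi_i^a\rangle=\sum_i\langle B_is_i^{a+1}+s_i^a\varphi_i^{a+1}\rangle$. Therefore
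\[
U(a,t)-U(a+1,t)=-\sum_i\big\langle\ln W_i(s_i^a|s_{\partial i}^{a+1})\big\rangle\ge\sum_iH(s_i^a|s_{\partial i}^{a+1}).
\]
Lemma~\ref{lem:S} with $Y=s^a$ now gives $\Phi(a+1,t)\le\Phi(a,t)$. Finally, $\Phi(t-k,t)=\Phi(t-k,t-1)\le\Phi(t-k-1,t-1)$.
\end{proof}

\section{Results}
\label{sec:res}

\subsection{The ferromagnet at all temperatures}

We use the same measure of the error as \cite{DDR},
\begin{equation}
\delta m_k(t)=\Big[\frac1N\sum_i(\tilde m_i^t-m_i^t)^2\Big]^{1/2}.
\end{equation}

\begin{theorem}\label{thm:ferro}
Consider the Erd\H{o}s--R\'enyi graph $G(N,c/N)$ with any $c>0$, uniform coupling $K>0$, uniform field $B\ge0$, and all spins initially $+1$. For each $k$ and $t$, $\delta m_k(t)$ converges in probability as $N\to\infty$ to a constant $\overline{\delta m}_k(t)$, and
\begin{equation}
\lim_{k\to\infty}\ \sup_{t\ge0}\ \overline{\delta m}_k(t)=0 .
\end{equation}
\end{theorem}

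The proof shows that, for large $k$, the approximation stays accurate until its free energy is nearly minimal. After that, Proposition~\ref{prop:H} keeps it near the correct phase forever.

For fixed $k$ and $t$, both $m_i^t$ and $\tilde m_i^t$ are \emph{local functions}: they depend only on a ball of fixed radius around $i$. The graph converges locally to the Poisson Galton--Watson tree $\cT$ with root $o$. Hence $\overline{\delta m}_k(t)^2=\E(\tilde m_o^t-m_o^t)^2$, where $\E$ is the average over $\cT$.

In the rest of this subsection all functionals are taken per site. That is, $\sum_i$ is replaced by $\E$ at the root, and $\sum_{(ij)}$ by $\frac12\E\sum_{j\in\partial o}$. Lemma~\ref{lem:S} and Proposition~\ref{prop:H} remain valid because $\cT$ is unimodular \cite{AL}: $\E\sum_{j\in\partial o}A(o,j)=\E\sum_{j\in\partial o}A(j,o)$.

Let $m^+$ be the magnetization of the Ising model on $\cT$ with plus boundary conditions. Let $\psi(x)=-H(x)-Bx$, where $H(x)$ is the entropy of a spin with mean $x$. Let $\Gamma(x,y)$ be the minimum of $I(\sigma;\sigma')-K\langle\sigma\sigma'\rangle$ over pairs of spins with means $x$ and $y$, where $I$ is the mutual information. Define
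\begin{equation}
F(m,m')=\E\Big[\psi(m_o)+\psi(m'_o)+\sum_{j\in\partial o}\Gamma(m_o,m'_j)\Big],\qquad f=F(m^+,m^+).
\end{equation}
The following lemma is proved in Appendix~\ref{app:stab}.

\begin{lemma}\label{lem:stab}
For every sufficiently small $\eta>0$ there is $\delta>0$ with the following property. If $m,m'$ are local functions with values in $[-1,1]$ such that $F(m,m')\le f+\delta$ and $\E|m'_o-m_o^+|\le\eta$, then $\E|m_o-m_o^+|\le\eta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ferro}]
\emph{Step 1: two layers.} In the window $[t-1,t]$, one half of a star satisfies $H(s_i^t,s_{\partial i}^{t-1})\le H(s_i^t)+\sum_jH(s_j^{t-1}|s_i^t)$. The other half satisfies the same bound with the times exchanged. The two halves are independent, so
\[
\cS(s^{[t-1,t]})\le\E\Big[H(s_o^t)+H(s_o^{t-1})-\sum_{j\in\partial o}I(s_o^t;s_j^{t-1})\Big].
\]
Also $U(t-1,t)=-\E\langle Bs_o^{t-1}+Bs_o^t+Ks_o^t\sum_js_j^{t-1}\rangle$. Hence
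\begin{equation}\label{eq:two}
F(\tilde m^t,\tilde m^{t-1})\le\Phi(t-1,t).
\end{equation}

\emph{Step 2: late windows of the exact dynamics.} Write $\Phi^{\rm ex}$ for the free energy of the exact dynamics $s$. We claim that
\begin{equation}\label{eq:late}
\Phi^{\rm ex}(a,t)\le f+\omega(a)\quad\text{for all }t\ge a\ge1,\qquad\text{with }\lim_{a\to\infty}\omega(a)=0 .
\end{equation}

Take two independent samples of the plus state. Let $\xi^a$ consist of the first sample on one sublattice of $\cT$ and the second on the other. Exchanging the samples has the law of one step of the dynamics. So $\xi^a$ is one layer of a stationary reversible process $\xi$. The plus state is a Markov field, so $\xi^a$ splits.

The equality case of Lemma~\ref{lem:S} gives $\Phi^\xi(a,a)=\Phi^\xi(a,a+1)$. In the plus state the neighbours of a site are independent given that site, and the pair laws attain the minimum in $\Gamma$. Thus Step 1 is an equality for $\xi$, and $\cS(\xi^a)=U^\xi(a,a)-f$.

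Run $s$ and $\xi$ from time $0$ to time $a$ with the same random numbers, so that $s\ge\xi$. The process $s$ is also dominated by the dynamics with all spins outside a ball frozen to $+1$, whose magnetizations converge to those of that ball with plus boundary. Hence $m_i^a\to m_i^+$, and $\Pr(s_i^a\ne\xi_i^a)=(m_i^a-m_i^+)/2\to0$.

The joint law can be generated in the order
\[
\xi^a,\ \xi^{a-1},\dots,\xi^0,\ s^1,\dots,s^t .
\]
The layers of $\xi$ are generated backwards, by reversibility. For $\tau\le a$, the spins $s_i^\tau$ are conditionally independent, with laws depending only on $\xi_i^\tau$, $\xi_{\partial i}^{\tau-1}$ and $s_{\partial i}^{\tau-1}$. So every layer $Y$ after the first is added as in Section~\ref{sec:var}. It raises $\cS$ by exactly its \emph{cost} $\E H(Y_o|\text{preceding layers on }\bar o)$. The cost of $s^a$ is non-negative, and the cost of $s^\tau$ for $\tau>a$ is $-\E\langle\ln W_o\rangle$.

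Now delete $s^{a-1},\dots,s^1,\xi^0,\dots,\xi^{a-1}$, in this order. When a layer is deleted, all the layers preceding it are still present. By Lemma~\ref{lem:S}, the deletion lowers $\cS$ by at most the cost of that layer. Finally delete $\xi^a$, which lowers $\cS$ by at most $\E H(\xi_o^a|s_o^a)$. We obtain
\[
\cS(s^{[a,t]})\ge\cS(\xi^a)-\E H(\xi_o^a|s_o^a)-\sum_{\tau=a+1}^t\E\big\langle\ln W_o(s_o^\tau|s_{\partial o}^{\tau-1})\big\rangle .
\]
This is \eqref{eq:late} with $\omega(a)=U^{\rm ex}(a,a)-U^\xi(a,a)+\E H(\xi_o^a|s_o^a)$, which tends to zero by dominated convergence.

\emph{Step 3: the first truncations are harmless.} Fix the tree, and let $P_i$ be the exact law of the star of $i$. We show by induction on $r$ that, for every $i$, the total variation distance between $P_i$ and $Q_i$ on $[0,k+r]$ tends to zero as $k\to\infty$. For $r=0$ it is zero.

Let $t=k+r$ with $r\ge1$. Let $p$ and $\bar p$ be the exact probabilities that $s_j^t=1$ given $s_{ij}^{[0,t-1]}$ and given $s_{ij}^{[r,t-1]}$, respectively. Let $\gamma=\gamma^t_{j\to i}(1|\cdot)$. The step to time $t$ increases the distance by at most $\sum_{j\in\partial i}\langle|p-\bar p|+|\bar p-\gamma|\rangle_P$. Pinsker's inequality gives
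\[
2\langle|p-\bar p|\rangle_P^2\le I\big(s_{ij}^t;\,s_{ij}^{[0,r-1]}\,\big|\,s_{ij}^{[r,t-1]}\big).
\]
The right side refers to the exact dynamics. By the chain rule its sum over $t$ is at most $2r\ln2$, so it tends to zero. Next, $\bar p$ and $\gamma$ are conditional averages of the same function $W_j(1|\cdot)\in[0,1]$, under $P_j$ and $Q_j$. Hence $\langle|\bar p-\gamma|\rangle_P$ is at most twice the $\ell^1$ distance between $P_j$ and $Q_j$ on $[0,t-1]$. This completes the induction.

Now fix $a$ and let $k\ge a$, so that $\Phi(a,k)=\Phi^{\rm ex}(a,k)$. The difference $\Phi(a,a+k)-\Phi(a,k)$ consists of $a$ increments. Each involves $\langle\ln W_o\rangle$ and conditional entropies of a single layer of a star or an edge. A conditional entropy is uniformly continuous in total variation, with a modulus independent of the size of the conditioning alphabet \cite{AF}. Each increment is bounded by a constant times $1+d_o$, so dominated convergence gives
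\begin{equation}\label{eq:near}
\lim_{k\to\infty}\big[\Phi(a,a+k)-\Phi^{\rm ex}(a,a+k)\big]=0 .
\end{equation}

\emph{Step 4: conclusion.} Take $\eta$ small and $\delta$ from Lemma~\ref{lem:stab}. Choose $a$ such that $\omega(a)\le\delta/2$ and $\E|m_o^t-m_o^+|\le\eta$ for all $t\ge a$. By \eqref{eq:late} and \eqref{eq:near}, $\Phi(a,a+k)\le f+\delta$ for all large $k$. Then \eqref{eq:H} and \eqref{eq:two} give $F(\tilde m^t,\tilde m^{t-1})\le f+\delta$ for all $t>a$.

Since $\tilde m^t=m^t$ for $t\le a$, Lemma~\ref{lem:stab} gives inductively $\E|\tilde m_o^t-m_o^+|\le\eta$ for all $t\ge a$. Therefore $\overline{\delta m}_k(t)^2\le2\E|\tilde m_o^t-m_o^t|\le4\eta$ for all $t$.
\end{proof}

\subsection{Asymmetric couplings, random fields and spin glasses}

We now allow couplings of any sign and symmetry, arbitrary fields $B_i^t$, and any independent initial spins.

\begin{theorem}\label{thm:weak}
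Let $G$ have maximal degree $\Delta$, and let $|K_{ij}|\le\eps$ for all couplings. Suppose that $\rho=\Delta\eps<1$ and $\kappa=\Delta\eps^2\le1/6400$. If the ball of radius $R$ around a site $o$ is a tree, then for all $k\ge1$ and all $t\ge0$,
\begin{equation}\label{eq:weak}
|\tilde m_o^t-m_o^t|\le\frac{\kappa^2(400\kappa)^{k+1}}{(1-\rho)^2}+2\rho^R .
\end{equation}
If $G$ is a tree, the last term is absent.
\end{theorem}

At fixed degree the first term is of order $\eps^{2k+6}$. With $|J_{ij}|\le1/\Delta$, the theorem covers every temperature $T>1$ once $\Delta$ is large, and the first term is then of order $\Delta^{-k-3}$. For comparison, restarting the exact cavity equations $k$ steps in the past from an arbitrary configuration gives the much weaker bound $2\rho^k$.

The exponent is close to $2k$ because forgetting a spin matters only if that spin still influences \emph{both} sides of an edge. The following lemma, proved in Appendix~\ref{app:mem}, controls each influence. Put $\theta=20\sqrt\kappa\le1/4$. By continuity we may assume that every initial configuration has positive probability.

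\begin{lemma}\label{lem:mem}
Under the hypotheses of Theorem~\ref{thm:weak}, for each $\tau$ there are non-negative sequences $\cG_0,\cG_1$ on $\mathbb Z$ with
\begin{equation}\label{eq:G}
\sum_n\theta^{-n}\cG_0(n)\le3\eps/\theta,\qquad\sum_n\theta^{-n}\cG_1(n)\le8\eps^2,
\end{equation}
and with the following property. Take one half of $Q_i$ on $[0,\tau]$, and condition on the spins of $i$ and of a neighbour $j$ in a window $[a,\tau]$. For any two values of these spins, the two conditional laws can be coupled so that, for every $l\in\partial i\setminus j$ and every time $v$,
\[
\Pr(s_l^{v}\text{ differs})\le\sum_{v':\,s_i^{v'}\text{ differs}}\cG_0(v-v')+\sum_{v':\,s_j^{v'}\text{ differs}}\cG_1(v-v').
\]
The sums run over the conditioned spins.
\end{lemma}

For a function $\Psi$ of spins, write $D_x\Psi=\frac12(\Psi|_{s_x=1}-\Psi|_{s_x=-1})$, and let $\|\cdot\|$ be the supremum norm.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
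\emph{Step 1: the exact evolution.} Let $\Psi_n$ be the exact conditional mean of $s_o^t$ given $s^{t-n}$. Put $L_1(n)=\sum_x\|D_x\Psi_n\|$ and $L_2(n)=\sum_{x\ne y}\|D_xD_y\Psi_n\|$, so that $L_1(0)=1$ and $L_2(0)=0$.

The function $\Psi_{n+1}$ is the multilinear extension of $\Psi_n$ evaluated at $(\tanh\varphi_l)_l$. Discrete derivatives are averages of ordinary derivatives over the cube, and $|\tanh'|,|\tanh''|\le1$. The chain rule gives $L_1(n+1)\le\rho L_1(n)$ and, for $x\ne y$,
\[
\|D_xD_y\Psi_{n+1}\|\le\sum_{l\ne l'}|K_{xl}K_{yl'}|\,\|D_lD_{l'}\Psi_n\|+\sum_l|K_{xl}K_{yl}|\,\|D_l\Psi_n\| .
\]
Thus $L_1(n)\le\rho^n$ and $L_2(n+1)\le\rho^2(L_2(n)+\rho^n)$. The last sum vanishes when $x$ and $y$ have no common neighbour. Therefore
\begin{equation}\label{eq:far}
\sum_n\ \sum_{{\rm dist}(x,y)\ge4}\|D_xD_y\Psi_n\|\le\rho^2\sum_nL_2(n)\le\frac{\rho^4}{(1-\rho)^2}.
\end{equation}

Equations \eqref{eq:Q} and \eqref{eq:gamma} have the same solution on $G$ and on its universal covering tree. The exact magnetizations on the two graphs agree for $t\le R$. For $t>R$ both are averages of the same function $\Psi_R$, whose oscillation is at most $2\rho^R$. By locality, it remains to treat a finite tree.

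\emph{Step 2: an exact formula for the error.} On a tree, the consistent family on a window defines a probability measure $\prod_iQ_i(s_{\bar\imath})/\prod_{(ij)}Q_i(s_{ij})$. This measure splits and has the given star marginals. Call it $\mu_\tau$ for the window $[\tau-k+1,\tau]$ and $\nu_\tau$ for the window $[\tau-k,\tau]$.

The kernels $\gamma$ cancel between numerator and denominator, so $\nu_\tau=\mu_{\tau-1}\prod_iW_i$. The approximation thus alternates an exact step with a projection. As in the analysis of approximate filtering \cite{BK}, the error is a sum over the projections:
\begin{equation}\label{eq:tele}
\tilde m_o^t-m_o^t=\sum_{\tau=k}^t\big[\mu_\tau(\Psi_{t-\tau})-\nu_\tau(\Psi_{t-\tau})\big].
\end{equation}
Here $\Psi_{t-\tau}$ is a function of the layer $\tau$. We keep only the half of space-time that contains $s_o^t$, in which each edge carries one spin at each time.

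We pass from $\nu_\tau$ to $\mu_\tau$ one edge at a time. Give each star its own copy of its spins in $[\tau-k,\tau]$, with law $Q_i$. Adjacent stars share the spins of their common edge in $[\tau-k,\tau]$ if the edge is \emph{long}, and in $[\tau-k+1,\tau]$ if it is \emph{short}. The two sides of an edge are independent given the shared spins. If all edges are long we obtain $\nu_\tau$. If all are short, the last $k$ layers have law $\mu_\tau$.

Consider shortening one edge. Let $z$ be its spin at time $\tau-k$, let $w$ be its later spins, and let $\pi_\pm=\Pr(z=\pm1|w)$. Let $A_\pm$ and $A'_\pm$ be the laws of the two sides given $w$ and $z=\pm1$. Given $w$, the joint law changes from $\sum_z\pi_zA_z\otimes A'_z$ to the product of its marginals. The mean of $\Psi$ therefore changes by
\begin{equation}\label{eq:rank}
-\Big\langle\pi_+\pi_-\,\big[(A_+-A_-)\otimes(A'_+-A'_-)\big](\Psi)\Big\rangle_w .
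\end{equation}
Couple $A_+$ with $A_-$ and, independently, $A'_+$ with $A'_-$. Let $p_x$ bound the probability that $s_x^\tau$ differs. The double difference of $\Psi$ telescopes over pairs of differing spins, and $\pi_+\pi_-\le1/4$. So \eqref{eq:rank} is bounded in absolute value by
\begin{equation}\label{eq:pp}
\sum_{x,y}p_xp_y\|D_xD_y\Psi\| ,
\end{equation}
where $x$ and $y$ lie on opposite sides and are not endpoints of the edge.

\emph{Step 3: the two influences.} Shorten the edges in an order that keeps the long edges connected. Let the current edge be $(ij)$, with $z$ a spin of $j$. Generate the stars outwards from this edge, coupling each one by Lemma~\ref{lem:mem}. The shared windows never get longer along an outward path. Hence every conditioned spin is $z$, belongs to $w$, or was generated when its site first appeared.

For these copies define $M(x)=\sum_{n=0}^k\theta^{-n}\Pr(s_x^{\tau-k+n}\text{ differs})$. Then $M(j)=1$ and $M(i)=0$. If $l''$, $l'$, $l$ are consecutive sites on an outward path, \eqref{eq:G} gives
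\[
M(l)\le\tfrac34\zeta\,M(l')+\tfrac12\theta^2\zeta^2M(l''),\qquad\zeta=\frac{4\eps}{\theta}=\frac1{5\sqrt\Delta}.
\]
By induction, a site at distance $r$ from $j$ has $M\le\zeta^r$ on the side of $j$, and $M\le\frac12\theta^2\zeta^r$ on the side of $i$. Since we may take $p_x=\theta^kM(x)$, a pair in \eqref{eq:pp} at distance $d$ satisfies $p_xp_y\le\frac12\theta^{2k+2}\zeta^d$.

The distance $d$ is even and at least $3$, hence at least $4$. Each pair occurs for $d-2$ edges, and $\frac12(d-2)\zeta^d\le\zeta^4$. Summing over edges and times, \eqref{eq:tele} and \eqref{eq:far} give
\[
|\tilde m_o^t-m_o^t|\le\frac{\theta^{2k+2}\zeta^4\rho^4}{(1-\rho)^2}.
\]
This implies \eqref{eq:weak}, because $\theta^2=400\kappa$ and $\zeta^2\rho^2=\kappa/25$.
\end{proof}

The exponent in Theorem~\ref{thm:weak} cannot be improved.

\begin{proposition}\label{prop:sharp}
Take the chain with sites $-2,\dots,3$, symmetric couplings $\eps$, a uniform field $B\ne0$, and independent initial spins of mean $\tanh B$. Put $\chi=1-\tanh^2B$. For every $k\ge1$, as $\eps\to0$,
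\begin{equation}
\tilde m_0^{k+2}-m_0^{k+2}=-2\tanh B\,(\chi\eps)^{2k+6}\,\big(1+O(\eps)\big).
\end{equation}
\end{proposition}

\begin{proof}
We use \eqref{eq:tele} and \eqref{eq:rank}, which hold for any order of the edges. The functions $\Psi_0$ and $\Psi_1$ contribute nothing, since no two of their arguments are at distance $4$. The function $\Psi_2$ depends on $s_{-2}^k$, $s_0^k$ and $s_2^k$, and
\[
D_{-2}D_2\Psi_2=\tanh''(B)\,\chi^2\eps^4(1+O(\eps))=-2\tanh B\,\chi^3\eps^4(1+O(\eps)).
\]
Only the edges $(0,1)$ and $(-1,0)$ can contribute, and we shorten them first, in this order.

The edge $(-1,0)$ contributes zero. For $k\ge2$, the spin $s_{-2}^k$ is drawn from $s_{-1}^{k-1}$, which belongs to $w$, so its law does not depend on $z$. For $k=1$, the short edge $(0,1)$ shares only $s_0^1$, which belongs to $w$, so the law of $s_2^1$ does not depend on $z$.

For the edge $(0,1)$, the measure is the exact law on $[0,k]$. Given $w$ and $z$, the spins on each side form a sequence $y_0,\dots,y_k$ that alternates between two sites and ends at $s_{\pm2}^k$. Each sequence is an Ising chain with coupling $\eps$ and fields $B+O(\eps)$. Its covariance at distance $n$ is $\chi(\chi\eps)^n(1+O(\eps))$.

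On the side that contains $z$, changing $z$ from $-1$ to $1$ shifts the field on $y_1$ by $2\eps$ and the field on $y_0$ by $O(\eps^2)$. The mean of $y_k$ moves by $2(\chi\eps)^k(1+O(\eps))$. On the other side, $z$ enters only through the term $-\ln\cosh(B+\eps z+\eps y_0)$. This shifts the field on $y_0$ by $-2\chi\eps^2(1+O(\eps))$ and the mean of $y_k$ by $-2(\chi\eps)^{k+2}(1+O(\eps))$. Finally $\pi_+\pi_-=\chi/4+O(\eps)$. Substituting these four factors in \eqref{eq:rank} proves the claim.
\end{proof}

\section{Discussion}
\label{sec:disc}

The accuracy observed in \cite{DDR} now has a rigorous counterpart, and it can be improved systematically. For the ferromagnet simulated there, a fixed memory reaches any prescribed accuracy on the whole time axis, at any temperature. At weak coupling, the worst-case error of the diamond approximation on trees is of order $\eps^8$ and that of level $k$ is of order $\eps^{2k+6}$. At fixed degree, the cost per site and per step is then polynomial in the inverse accuracy.

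The results have definite limits. Theorem~\ref{thm:ferro} gives no rate in $k$, takes $N\to\infty$ first, and uses the fully magnetized initial state. Theorem~\ref{thm:weak} requires bounded degree and weak coupling, and its constants are not optimized. The cost is exponential in the degree. We have made no numerical comparison, and we do not claim that the hierarchy is faster in practice than matrix-product methods.

For spin glasses, random fields and asymmetric couplings at low temperature, we know only that level $k$ is exact for $t\le k$ on trees. This already shows that any error of the diamond approximation that survives $N\to\infty$ at fixed time is removed by a longer memory, without breaking replica symmetry. Whether a bounded memory suffices for all times in a spin glass phase remains open.

\appendix

\section{Stability of the plus state}
\label{app:stab}

We prove Lemma~\ref{lem:stab}. Identifying the plus and minus states through their energy follows the method of \cite{MMS,BD}. We use the following published results.
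\begin{enumerate}
\item[(a)] For a finite ferromagnetic Ising model, the Bethe partition function is at most the true one, and a double cover of $G$ has partition function at most $Z(G)^2$ \cite[Theorem 4.1 and Corollary 4.2]{Ruozzi}.
\item[(b)] On $G(N,c/N)$ with $B\ge0$, $N^{-1}\ln Z$ converges to the Bethe value at the plus fixed point \cite{DM}. In our notation this value is $-f/2$. The case $B=0$ is the limit $B\downarrow0$.
\item[(c)] For $B=0$ and $c\tanh K>1$, $m^+$ is not identically zero on $\cT$ \cite{Lyons}.
\item[(d)] For $c>1$ and $\alpha>0$ there is $\alpha'>0$ such that, with probability tending to one, every partition of the giant component into two sets of at least $\alpha N$ vertices cuts more than $\alpha'N$ edges \cite{LM}.
\end{enumerate}

\emph{A lower bound.} The functional $F$ is the Bethe free energy of the bipartite double cover, in which the copy of $i$ carrying $m_i$ is joined to the copy of $j$ carrying $m'_j$. Evaluate local functions on $G(N,c/N)$ and let $N\to\infty$. Then (a) and (b) give, for every coupling $K$,
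\begin{equation}\label{eq:low}
F_K(m,m')\ge f(K).
\end{equation}
By $L^1$ approximation, this extends to all measurable functions of the rooted tree.

\emph{Continuity of the plus state.} Let $g(x)=\atanh(\tanh K\tanh x)$. This function is odd, increasing, bounded by $K$, and strictly concave for $x>0$. The cavity fields $u^+$ of the plus state are the maximal solution of
\begin{equation}\label{eq:BP}
u_{i\to j}=B+\sum_{l\in\partial i\setminus j}g(u_{l\to i}),
\end{equation}
and every solution satisfies $|u|\le u^+$. We show that $u^+$ is left-continuous in $K$. If $B=0$ and $c\tanh K\le1$, then $\E u^+=c\,\E g(u^+)$ forces $u^+=0$, and there is nothing to prove. Otherwise let $u$ be the increasing limit of $u^+(K')$ as $K'\uparrow K$. It solves \eqref{eq:BP}, and $0\le u\le u^+$.

First, there is $b>0$ such that, almost surely, $u\ge b$ infinitely often along every infinite descending path. For $B>0$ take $b=B$. For $B=0$, the number $\Pr(u=0)$ is a fixed point of the offspring generating function, and it is less than $1$ by (c). So it equals the extinction probability $q$, and $u>0$ exactly on infinite subtrees. Since $cq<1$, we can choose $b$ with $c\Pr(u<b)<1$. The side branches at the sites of a path contribute independent copies of $u$. The expected number of descending paths of length $n$ from a given site along which $u<b$ is therefore at most $(c\Pr(u<b))^n$, which tends to zero.

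Now suppose that $r_0=u/u^+<1$ on some directed edge. By \eqref{eq:BP}, some incoming field has $\hat r_1=g(u)/g(u^+)\le r_0$. By concavity, its ratio $r_1=u/u^+$ is at most $\hat r_1$. Continuing, we obtain a descending path with $r_0\ge\hat r_1\ge r_1\ge\hat r_2\ge\cdots$, and these ratios converge to some $\lambda<1$.

Restrict to the edges of this path where $u\ge b$. There $\hat r_n\ge g(b)/K$, so $\lambda>0$. The fields $u$ stay bounded there, since otherwise $\hat r_n$ would approach $1$. A limit point $x\ge b$ of these fields satisfies $g(x)=\lambda g(x/\lambda)$, which contradicts strict concavity. Hence $u=u^+$.

\emph{A limiting minimizer.} Suppose that Lemma~\ref{lem:stab} fails for some $\eta$. Then there is a sequence of pairs of local functions with $F\to f$, $\E|m'_o-m_o^+|\le\eta$ and $\E|m_o-m_o^+|>\eta$. Along a subsequence, the trees marked by these pairs converge locally in law. The limit is $\cT$ with unimodular, possibly random, marks $(m,m')$.

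The terms of $F$ are continuous in the marks and bounded by a constant times $1+d_o$. Moreover $m^+$ is an $L^1$ limit of local functions. So the limit satisfies \eqref{eq:low} for every coupling, with equality at $K$, and
\begin{equation}\label{eq:contra}
\E|m'_o-m_o^+|\le\eta\le\E|m_o-m_o^+| .
\end{equation}

Before taking the limit, we can replace every $m_i$ simultaneously by a minimizer of $x\mapsto\psi(x)+\sum_j\Gamma(x,m'_j)$. This is again a local function, so by \eqref{eq:low} the gain tends to zero. Hence in the limit every $m_i$ is almost surely such a minimizer, and the same holds for every $m'_i$.

For means in $(-1,1)$, the optimal pair law in $\Gamma(m_i,m'_j)$ is proportional to $\exp(K\sigma\sigma'+x\sigma+y\sigma')$. Its fields satisfy $\atanh m_i=x+g(y)$, and $\partial\Gamma/\partial m_i=-g(y)$. Thus $\Gamma$ is Lipschitz, while $\psi$ has infinite slope at $\pm1$, so the minimizers are interior. The stationarity condition is $\atanh m_i=B+\sum_jg(y_j)$. It says that the fields $x,y$ solve \eqref{eq:BP} on the double cover, which consists of two copies of $\cT$.

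\emph{Identification of the minimizer.} The correlation of the optimal pair law is
\[
C=\frac{\tanh K+\tanh x\tanh y}{1+\tanh K\tanh x\tanh y},
\]
which is strictly increasing in $\tanh x\tanh y$. Since $|u|\le u^+$, on every edge $C$ is at most its value $C^+$ in the plus state. Put $e=\E\sum_{j\in\partial o}C$, and define $e^+(K)$ in the same way from $C^+$.

Let $K'<K$. Use the pair laws of each minimizer as trial laws at the other coupling. By \eqref{eq:low},
\[
f(K')\le f(K)+(K-K')e,\qquad f(K)\le f(K')-(K-K')e^+(K').
\]
Hence $e\ge e^+(K')$, and left-continuity gives $e\ge e^+(K)$. So $C=C^+$ on every edge. Wherever both plus fields are positive, it follows that $(x,y)=\pm(x^+,y^+)$.

If $B>0$, the minus sign is impossible, because \eqref{eq:BP} gives $x\ge2B-x^+>-x^+$. Then $m=m^+$, contradicting \eqref{eq:contra}. If $B=0$ and $u^+=0$, then $m=0=m^+$, with the same contradiction.

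It remains to treat $B=0$ and $c\tanh K>1$. On finite trees $m=m'=m^+=0$. On an infinite tree $m^+>0$ everywhere, and almost surely some edge has two infinite sides. On that edge, in each copy of $\cT$, the fields equal $\sigma u^+$ for one sign $\sigma$. By \eqref{eq:BP} and $|u|\le u^+$, all fields pointing towards this edge equal $\sigma u^+$. These determine all the other fields. So each of the two copies is entirely in the plus state or entirely in the minus state.

\emph{Exclusion of the minus state.} Let $\mathcal E$ be the event that $\cT$ is infinite and both copies are in the plus state. On an infinite tree, the condition ``$m_i>0$ and $m'_i>0$'' holds at every site if $\mathcal E$ occurs, and at no site otherwise.

Evaluate the approximating local functions on $G(N,c/N)$, and consider the sites of the giant component that satisfy this condition. Let $N\to\infty$ and then pass to the limit along the subsequence. The limiting marks are non-zero on infinite trees, so their signs converge in law. The density of our set therefore tends to $\Pr(\mathcal E)$, and the number of edges leaving it, divided by $N$, tends to zero. By (d), $\Pr(\mathcal E)$ is either $0$ or $\Pr(|\cT|=\infty)$.

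In the second case $m=m^+$, contradicting \eqref{eq:contra}. In the first case every infinite tree has a copy in the minus state. Then every edge has an endpoint where $m'=-m^+$, and unimodularity gives
\[
\E|m'_o-m_o^+|\ge\E\sum_{j\in\partial o}\min\big(m_o^+/d_o,\ m_j^+/d_j\big)=:\eta_0>0 .
\]
This contradicts \eqref{eq:contra} whenever $\eta<\eta_0$. Lemma~\ref{lem:stab} follows.

\section{Decay of memory at weak coupling}
\label{app:mem}

We prove Lemma~\ref{lem:mem} by Dobrushin's comparison method \cite{Dob}, together with an induction on time. We use $\eps^2\le\kappa\le\eps$, $\theta^2=400\kappa$ and $\theta\le1/4$.

Write $\gamma^t_{l\to i}(s|\cdot)=e^{su}/2\cosh u$. The spin at \emph{lag} $r$ in $u$ is $s_i^{t-r}$ for odd $r$ and $s_l^{t-r}$ for even $r$. Let $\alpha_r$ be the least non-negative number such that $\|D_ru\|\le\eps\mathbf 1_{r=1}+\alpha_r$ for all kernels with $t\le\tau$. The induction hypothesis at time $\tau$ is
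\begin{equation}\label{eq:ind}
\sum_{r\text{ even}}\theta^{2-r}\alpha_r\le3\kappa,\qquad\sum_{r\text{ odd}}\theta^{1-r}\alpha_r\le8\eps\kappa .
\end{equation}
It is trivial for $\tau=0$. We show that it implies the lemma at time $\tau$, and then \eqref{eq:ind} at time $\tau+1$.

\emph{Effective couplings.} Write one half of $Q_i$ on $[0,\tau]$ as $e^{\mathcal H}$, and put $C_{xy}=\|D_xD_y\mathcal H\|$ for two space-time spins $x\ne y$. In a term $\ln\gamma$, the mixed difference between the new spin and lag $r$ is at most $\eps\mathbf 1_{r=1}+\alpha_r$. The mixed difference between lags $1\le r'<r$ is at most $2\alpha_r$.

Let $E_n=2\sum_{r\ge n,\ r\text{ even}}\alpha_r$ and $O_n=2\sum_{r\ge n,\ r\text{ odd}}\alpha_r$. Summing over the terms of $\mathcal H$ gives the following bounds for two spins $n\ge1$ steps apart, where $l$ is any neighbour of $i$. The last column follows from \eqref{eq:ind} by summing geometric series.
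\[
\begin{array}{c|c|c|c}
\text{earlier, later spin}&n&\text{bound on }C&\sum_n\theta^{-n}\times\text{bound}\\\hline
i,\ l&\text{odd}&\eps\mathbf 1_{n=1}+O_n&\le(1+32\kappa)\eps/\theta\\
l,\ i&\text{odd}&\eps\mathbf 1_{n=1}+E_n&\le13\eps/\theta\\
l,\ l&\text{even}&E_n&\le12\kappa/\theta^2\\
i,\ i&\text{even}&\Delta O_n&\le32\kappa
\end{array}
\]
Two different neighbours interact only at equal times, through $\ln\cosh\varphi_i$, with $C\le\eps^2$.

\emph{Comparison.} Call the spins that are not conditioned \emph{free}. Run two heat-bath chains on the free spins, one for each value of the window. At each step update the same random spin in both chains, with an optimal coupling. In a stationary law of the pair, the disagreement probabilities satisfy $p_x\le\sum_yC_{xy}p_y$ for every free $x$. For a conditioned spin, $p_y$ is $0$ or $1$.

Iterating this inequality bounds $p_x$ by a sum over walks that start at a differing conditioned spin and then visit only free spins. We replace each $C$ by its bound above. Let $\cG_0(n)$ be the sum over all walks from a spin of $i$ to a spin $n$ steps later on a given neighbour $l\ne j$, with time unrestricted. Define $\cG_1(n)$ in the same way for walks from a spin of $j$, with one restriction: if the first step ends on $i$ or $j$, it must go backwards in time. This is legitimate because all free spins of $i$ and $j$ are older than the window.

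Weight a step that advances time by $n\in\mathbb Z$ with an extra factor $\theta^{-n}$. The total weight of the backward steps of one type is at most $\theta^2$ times that of the reverse forward steps. For even $n$ the factor is $\theta^4$. The total weight of one step is therefore at most $2\eps/\theta$ from $i$ to a given neighbour, $14\eps/\theta$ from a neighbour to $i$, and $1/30$ from a site to itself. Between two different neighbours it is at most $\eps^2$.

Suppose the first step has total weights at most $(f_0,f_1,f_2)$ towards $i$, towards $j$, and towards each other neighbour. By induction on their length, the total weights of the walks ending at these sites are bounded by any non-negative solution $(N_0,N_1,N_2)$ of
\begin{align*}
N_0&\ge f_0+N_0/30+(14\eps/\theta)(N_1+\Delta N_2),\\
N_1&\ge f_1+N_1/30+(2\eps/\theta)N_0+\kappa N_2,\\
N_2&\ge f_2+N_2/30+(2\eps/\theta)N_0+\eps^2N_1+\kappa N_2 .
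\end{align*}
Direct substitution verifies the following solutions:
\[
\begin{array}{c|c|c}
\text{start}&(f_0,f_1,f_2)&(N_0,N_1,N_2)\\\hline
i&(1/30,\ 2\eps/\theta,\ 2\eps/\theta)&(1/3,\ 3\eps/\theta,\ 3\eps/\theta)\\
j&(2\theta\eps,\ 12\kappa\theta^2,\ \eps^2)&(3\theta\eps,\ 8\kappa,\ 8\eps^2)
\end{array}
\]
The first solution, for which all the $f$'s are positive, also shows that the coefficient matrix has spectral radius less than one. So the remainder of the iteration vanishes. The two values of $N_2$ give \eqref{eq:G}, and the lemma holds at time $\tau$.

\emph{Closing the induction.} Let $t\le\tau+1$. Multiply the half of $Q_i$ on $[0,t-1]$ that contains $s_{\partial i}^{t-1}$ by $\exp(\sigma\varphi_i^{t-1})/2\cosh\varphi_i^{t-1}$, with $\sigma\in[-1,1]$. This adds single-spin fields and the equal-time couplings already allowed for above, so the comparison still applies.

Let $Z(\sigma,w)$ be the total weight when the window of the edge $(ij)$ equals $w$. By \eqref{eq:gamma}, the field of $\gamma^t_{i\to j}$ is
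\[
u(w)=\frac12\ln\frac{Z(1,w)}{Z(-1,w)}=\frac12\int_{-1}^1\big\langle\varphi_i^{t-1}\big\rangle_{\sigma,w}\,d\sigma .
\]
The function $\varphi_i^{t-1}$ is linear in the spins, with coefficients at most $\eps$. Flipping the spin at lag $r$ therefore gives $\|D_ru\|\le\eps\mathbf 1_{r=1}+\Delta\eps\,\cG(r-1)$, where $\cG=\cG_0$ for even $r$ and $\cG=\cG_1$ for odd $r$. This bound is the same for all edges and all $t\le\tau+1$. By \eqref{eq:G}, the two sums in \eqref{eq:ind} at time $\tau+1$ are at most $\theta\Delta\eps\cdot3\eps/\theta=3\kappa$ and $\Delta\eps\cdot8\eps^2=8\eps\kappa$. This completes the proof.

\end{document}
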